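# Resource distribution for BI without structural rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harland and Pym showed that Boolean constraints can calculate how a context is split at the multiplicative rules of BI, the logic of bunched implications. In their calculus, exchange, weakening and contraction of bunches must still be guessed. We show that these can be calculated too. Every tree of logical inferences determines one polynomial-size Boolean system, which is solvable exactly when the tree can be completed to a proof. This completion problem is NP-complete. We also give a calculus for all of BI in which it is solved deterministically in quadratic time. Finally, we show that the search for the tree itself cannot be bounded: BI is undecidable with its two implications alone.

## 1. Introduction

### Previous results

Harland and Pym [1, Propositions 5 and 6] proved that their calculus with Boolean constraints is sound and complete for LBI, the sequent calculus of BI. They proved the same for linear logic, where weakening and contraction can be absorbed by standard means [2]. BI is harder, because contraction copies an arbitrary sub-bunch at an arbitrary depth.

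Their BI calculus keeps exchange (E), weakening (W) and contraction (C) as search steps. So even when all the logical inferences are fixed, infinitely many derivations remain, each with its own constraint system.

Later work has not removed these choices.

- Gheorghiu and Pym [3] generalise the constraint method. Their system for BI retains E, W and C.
- The focused calculus of Gheorghiu and Marin [4] absorbs E and W, but retains contraction of sub-bunches.
- Arisaka [5] absorbs the structural rules into the logical rules. The bunches in each rule instance must still be chosen.
- Labelled tableaux [6] replace bunches by semantic labels, which must be chosen in their turn.

Roshal and Pfenning [7] recently made proof checking with implicit structural rules decidable for a different logic, ordered adjoint logic. Galatos, Jipsen, Knudstorp and Ramanayake [8] proved that BI is undecidable, already in the {∧, ∨, ¬, −∗} fragment.

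### New results

The *skeleton* of a proof is its tree of logical inferences, together with the hypothesis on which each acts. It contains no bunches, no splittings and no structural rules. A skeleton for a sequent is *realisable* if it comes from a proof of that sequent. The terminology follows first-order proof theory [9].

Throughout, n is the number of nodes of the skeleton, and m is the number of nodes of the antecedent of the end-sequent.

**Theorem 1 (main theorem).** From an LBI-skeleton σ, with or without cuts, one can construct in polynomial time a system ℰ(σ) of Boolean equations with the following properties.

1. Every solution yields, in polynomial time, an LBI proof with skeleton σ. This proof has at most 7n² contractions, and every antecedent of a logical inference has at most 7n leaves.
2. If any LBI proof has skeleton σ, then ℰ(σ) has a solution.

Thus one system replaces all the infinitely many Harland–Pym systems that share a skeleton. Proofs are recovered up to their structural inferences.

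**Theorem 2.** Realisability of LBI-skeletons is NP-complete, even for cut-free skeletons whose only connectives are → and −∗.

So no strategy completes all LBI-skeletons in polynomial time unless P = NP. This cost can be avoided by changing the logical rules.

**Theorem 3.** The natural deduction calculus N of Section 5 has the following properties.

1. Realisability of N-skeletons is decidable in time O(n(n+m)).
2. N is sound and complete for all of BI.
3. Every provable sequent with no negative occurrence of ∨ has an N-proof containing only its subformulas.

The last theorem shows that "one system per skeleton" cannot be improved to "one system per sequent". It also sharpens the undecidability theorem of [8].

**Theorem 4.** Provability in the {→, −∗} fragment of BI is undecidable.

We use two standard facts about LBI: it admits cut elimination, and it is sound in BI-algebras [8, 10]. A *BI-algebra* is a Heyting algebra with a commutative monoid (∗, I) such that a∗b ≤ c iff a ≤ b−∗c.

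## 2. Skeletons

Formulas are built from atoms, ⊤, ⊥ and I by ∧, ∨, →, ∗ and −∗. Hypotheses carry *names*, and each name has a fixed formula. A *bunch* is a binary tree

Γ ::= x | ε | τ | (Γ,Γ) | (Γ;Γ),

where x is a name, ε is the multiplicative unit and τ is the additive unit. A name may occur several times. A *context* K is a bunch with exactly one hole.

Let ≡ be the congruence generated by the commutative monoid laws for "," with ε and for ";" with τ. Let ≤ be the least preorder containing ≡ and all instances of

K(Γ;Δ) ≤ K(Γ) and K(Γ) ≤ K(Γ;Γ).

Thus Γ ≤ Δ means that Γ ⊢ φ follows from Δ ⊢ φ by E, W and C. Write Γ ≈ Δ if Γ ≤ Δ ≤ Γ. The following facts follow directly from the definition.

**(F1)** Both operations are monotone, ";" is a meet, and τ is a greatest element. Substituting bunches for names preserves ≤.

**(F2)** If Γ ≤ Δ, every name of Δ occurs in Γ. Also, ε ≤ Δ iff Δ contains no names.

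The logical rules of LBI are as in [8]. We count Cut among them.

| Rule | Premisses | Conclusion |
|---|---|---|
| Ax | | z:φ ⊢ φ |
| IR | | ε ⊢ I |
| ⊤R | | τ ⊢ ⊤ |
| ∨R | Γ ⊢ φᵢ | Γ ⊢ φ₁∨φ₂ |
| ∧R | Γ ⊢ φ and Δ ⊢ ψ | Γ;Δ ⊢ φ∧ψ |
| ∗R | Γ ⊢ φ and Δ ⊢ ψ | Γ,Δ ⊢ φ∗ψ |
| →R | Γ; x:φ ⊢ ψ | Γ ⊢ φ→ψ |
| −∗R | Γ, x:φ ⊢ ψ | Γ ⊢ φ−∗ψ |
| ⊥L | | K(z:⊥) ⊢ χ |
| IL | K(ε) ⊢ χ | K(z:I) ⊢ χ |
| ⊤L | K(τ) ⊢ χ | K(z:⊤) ⊢ χ |
| ∨L | K(x:φ) ⊢ χ and K(y:ψ) ⊢ χ | K(z:φ∨ψ) ⊢ χ |
| ∧L | K(x:φ; y:ψ) ⊢ χ | K(z:φ∧ψ) ⊢ χ |
| ∗L | K(x:φ, y:ψ) ⊢ χ | K(z:φ∗ψ) ⊢ χ |
| →L | Γ ⊢ φ and K(x:ψ) ⊢ χ | K(Γ; z:φ→ψ) ⊢ χ |
| −∗L | Γ ⊢ φ and K(x:ψ) ⊢ χ | K(Γ, z:φ−∗ψ) ⊢ χ |
| Cut | Γ ⊢ φ and K(x:φ) ⊢ χ | K(Γ) ⊢ χ |

The name z is *principal*, and x and y are fresh names *introduced* by the rule. We call Γ, Δ and K the *parameters*. Each rule has at most two parameters, and each occurs exactly once in the conclusion.

The variants of ∧R, →L and −∗L in [1] are interderivable with these by E, W and C, so they give the same skeletons. The rule ⊥L of [1] is the case where K is just the hole. Theorems 1 and 2 hold for that variant with the same proofs.

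Fix an end-sequent Γ₀ ⊢ φ₀ whose hypotheses have distinct names. A *skeleton* for it is a finite tree whose nodes record a rule, a succedent, and the principal and introduced names. The root has succedent φ₀, and the formulas match as in the table. Every principal name must be *in scope*: it occurs in Γ₀, or is introduced into a premiss on the path from the root.

A *realisation* chooses parameters at each node v, using only names in scope at v. This determines the antecedent con(v) of the conclusion and the antecedents preᵢ(v) of the premisses. We require

Γ₀ ≤ con(root), and preᵢ(v) ≤ con(vᵢ) for each child vᵢ of each node v. (1)

There are n inequalities in (1).

An LBI proof can be named from the root upwards: E rearranges names, W drops them and C copies them. Collapsing the runs of structural rules then gives a skeleton and a realisation. Conversely, expanding the inequalities (1) turns a realisation into a proof. So a skeleton is realisable iff it has a realisation.

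For example, the skeleton ∧R(∗R(Ax x, Ax y), ∗R(Ax x, Ax z)) is realisable over x,(y;z), but not over (x,y);z.

## 3. Equations for the structural rules

We first describe ≤ by a Kripke-style model. Rewrite finite multisets of bunches by the following steps, written ⇝:

- replace an element (Γ,Δ) by the two elements Γ and Δ;
- replace an element (Γ;Δ) by one of Γ and Δ;
- delete an element ε.

Write [Γ] for a singleton and + for multiset union. Let ΠS be the comma-product of S, with Π∅ = ε. Define:

- S ⊩ x iff S ⇝* [x];
- S ⊩ ε iff S ⇝* ∅;
- S ⊩ τ always;
- S ⊩ (Δ₁;Δ₂) iff S ⊩ Δ₁ and S ⊩ Δ₂;
- S ⊩ (Δ₁,Δ₂) iff S ⇝* S₁+S₂ for some S₁ ⊩ Δ₁ and S₂ ⊩ Δ₂.

**Lemma 5.** ΠS ≤ Δ iff S ⊩ Δ.

*Proof.* A step S ⇝ S′ gives ΠS ≤ ΠS′. The "if" direction follows by induction on Δ.

For the converse, let ⟦Δ⟧ = {S : S ⊩ Δ}. These sets are closed under ⇝-predecessors. On sets with that closure property, consider the operation

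X⊗Y = {S : S ⇝* S₁+S₂ for some S₁ ∈ X and S₂ ∈ Y}.

It is monotone and commutative. Since rewriting is compatible with +, it is associative and has unit ⟦ε⟧. Semicolon is interpreted by intersection and τ by the full set. Hence Γ ≤ Δ implies ⟦Γ⟧ ⊆ ⟦Δ⟧.

Induction on Γ gives [Γ] ⊩ Γ, and therefore S ⊩ ΠS. The claim follows. ∎

Now fix bunches Γ and Δ. For each node d of Δ and each node g of Γ, take four variables with values 0 or 1:

- in(d,g): the sub-bunch at g is handed to d;
- open(d,g): it is rewritten at d;
- new(d,g): it is produced at d by rewriting its parent;
- out(d,g): it remains after the rewriting at d.

Write g₁, g₂ and d₁, d₂ for children. The system D(Γ,Δ) consists of the following equations, where + is ordinary addition.

**(D1)** in(root,g) is 1 if g is the root and 0 otherwise. Also new(d,root) = 0.

**(D2)** in(d,g) + new(d,g) = open(d,g) + out(d,g).

**(D3)** According to the label of g:

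- comma: new(d,g₁) = new(d,g₂) = open(d,g);
- semicolon: new(d,g₁) + new(d,g₂) = open(d,g);
- a name or τ: open(d,g) = 0.

**(D4)** According to the label of d:

- comma: in(d₁,g) + in(d₂,g) = out(d,g);
- semicolon: in(d₁,g) = in(d₂,g) = out(d,g);
- ε: out(d,g) = 0;
- a name x: out(d,g) = 1 for exactly one g, and out(d,g) = 0 unless g is a leaf labelled x.

The first case of (D4) is the Harland–Pym splitting constraint. The other equations extend it to the structural rules.

**Lemma 6.** D(Γ,Δ) is solvable iff Γ ≤ Δ. A solution yields in polynomial time a derivation of Γ ≤ Δ with one contraction for each semicolon of Δ.

*Proof.* Given a solution, let In(d) and Out(d) be the multisets of sub-bunches marked by in(d,·) and out(d,·). Starting from In(d), rewrite the nodes with open(d,g) = 1, ancestors first. At a semicolon, keep the child marked by new. By (D2) and (D3), each node is present when its turn comes, and the result is Out(d).

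Induction on d, using (D4), now gives ΠIn(d) ≤ Δ_d, where Δ_d is the sub-bunch at d. At the root this is Γ ≤ Δ. The derivation uses one contraction at each semicolon of Δ. It uses one weakening for each opened semicolon and for each τ of Δ, and its other steps are exchanges. Its length, and the size of its bunches, are polynomial.

Conversely, suppose Γ ≤ Δ. Then [Γ] ⊩ Δ by Lemma 5. Unfold the definition of ⊩ from the root of Δ, tracking sub-bunches as nodes of Γ. This gives sequences In(d) ⇝* Out(d) whose endpoints satisfy (D4). At semicolons and at τ, take the empty sequence.

Every multiset that appears is a set of pairwise incomparable nodes, because rewriting and passing to sub-multisets preserve this property. In a sequence starting from such a set, no node is produced twice or rewritten twice. So the four counts take values in {0,1}, and they satisfy (D1)–(D3). ∎

## 4. Proof of the main theorem

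It remains to bound the unknown bunches in (1). We bound their names first and their units second.

Let #Γ be the number of name occurrences in Γ. A *thinning* of Γ replaces some name occurrences by τ. Every thinning Γ′ satisfies Γ ≤ Γ′.

**Lemma 7.** If Γ ≤ Δ and Δ′ is a thinning of Δ, then Γ has a thinning Γ′ with Γ′ ≤ Δ′ and #Γ′ ≤ #Δ′.

*Proof.* It suffices to treat one generating step.

A monoid law matches the name occurrences of its two sides bijectively. Transport the thinning along this bijection.

For K(Θ;Λ) ≤ K(Θ), use the given thinnings of K and Θ, and replace every name of Λ by τ.

For K(Θ) ≤ K(Θ;Θ), write Δ′ = K′(Θ₁;Θ₂). Let Θ₀ keep exactly those occurrences of Θ that are kept in Θ₁ or in Θ₂. Then #Θ₀ ≤ #Θ₁ + #Θ₂, and

K′(Θ₀) ≤ K′(Θ₀;Θ₀) ≤ K′(Θ₁;Θ₂). ∎

**Lemma 8.** A bunch without names is ≈ ε or ≈ τ. A bunch with k ≥ 1 name occurrences is ≈ to a bunch with the same name occurrences and at most 7k−3 leaves.

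*Proof.* The first claim follows from the unit laws, (ε;ε) ≈ ε, and τ ≡ (ε,τ) ≤ (τ,τ) ≤ τ.

For the second, replace each maximal name-free sub-bunch by ε or τ. Delete it if it is the unit of its parent. What remains is a binary tree with k name leaves, with a word in the operators

A(X) = (X,τ) and B(X) = (X;ε)

applied at each of its 2k−1 nodes.

These operators are monotone and idempotent up to ≈, and B(X) ≤ X ≤ A(X). Therefore

AB ≈ ABB ≤ ABAB ≤ AAB ≈ AB,

BA ≈ BBA ≤ BABA ≤ BAA ≈ BA.

So every word is equivalent to one of length at most 3. This leaves at most k + 3(2k−1) = 7k−3 leaves. ∎

Call a realisation *small* if every con(v) and preᵢ(v) has at most 7n leaves.

**Lemma 9.** Every realisable skeleton has a small realisation.

*Proof.* Let n(v) be the size of the subtree at v. Working from the leaves to the root, we thin the parameters at v so that together they have at most n(v)−1 name occurrences, while preserving (1) inside that subtree. The new con(v) is then a thinning of the old one, and #con(v) ≤ n(v).

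Suppose the children vᵢ of v have been treated. By Lemma 7, each preᵢ(v) has a thinning Θᵢ with #Θᵢ ≤ n(vᵢ) that is ≤ the new con(vᵢ). Keep an occurrence in a parameter of v iff some Θᵢ keeps it. At most Σᵢ n(vᵢ) = n(v)−1 occurrences survive. The new preᵢ(v) is ≤ Θᵢ, so the required inequalities hold. At a leaf, this procedure keeps no occurrences in the parameters.

At the root, Γ₀ is ≤ the old conclusion, which is ≤ the new one.

Now apply Lemma 8 to each parameter, treating a hole as a fresh name. By (F1), the antecedents change only up to ≈. At each node there are at most two parameters, with at most n name occurrences between them, counting the hole. So together they have at most 7n−2 leaves. Each antecedent in the table has at most one leaf more than its parameters. ∎

**Proof of Theorem 1.** For every parameter at every node, reserve Boolean variables encoding a word of length at most 14n in prefix notation. The alphabet consists of the bunch symbols, the hole, and the at most m+2n names.

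From these bits one can compute in polynomial time:

- whether the words are well-formed parameters over names in scope, with every resulting antecedent having at most 7n leaves;
- which positions are in use in each con(v) and preᵢ(v), their labels, and the child relation between them.

Express these computations by polynomial-size circuits, with one variable and one equation per gate. Require the first test to succeed.

For each of the n inequalities (1), add a copy of (D1)–(D4), with d and g ranging over positions. Make each equation conditional on the bits saying that its positions are in use and have the labels and children it assumes. Each conditional equation is a Boolean formula of polynomial size. This defines ℰ(σ).

By Lemma 6, a choice of parameter bits extends to a solution iff it encodes a small realisation. Lemma 9 therefore gives part 2.

For part 1, decode the parameters and expand each inequality by Lemma 6. Each of the n right-hand sides has fewer than 7n semicolons, so there are at most 7n² contractions. ∎

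A cut-free skeleton contains only subformulas of its end-sequent. Hence the following problem is in NP: given a sequent and k in unary, is there a cut-free proof with at most k logical inferences and any number of structural ones?

## 5. Solving the constraints without search

The calculus N consists of E, W, C, Ax, the right rules of LBI, and the following rules.

| Rule | Premisses | Conclusion |
|---|---|---|
| ∧E | Γ ⊢ φ₁∧φ₂ | Γ ⊢ φᵢ |
| →E | Γ ⊢ φ→ψ and Δ ⊢ φ | Γ;Δ ⊢ ψ |
| −∗E | Γ ⊢ φ−∗ψ and Δ ⊢ φ | Γ,Δ ⊢ ψ |
| IE | Γ ⊢ I and Δ ⊢ χ | Γ,Δ ⊢ χ |
| ∗E | Γ ⊢ φ∗ψ and (Δ, x:φ), y:ψ ⊢ χ | Γ,Δ ⊢ χ |
| ⊥E | Γ ⊢ ⊥ | Γ,τ ⊢ χ |
| ∨E | Γ ⊢ φ∨ψ and Δ; x:φ ⊢ χ and Θ; y:ψ ⊢ χ | Γ;Δ;Θ ⊢ χ |

This is natural deduction for BI [11], with the eliminations restricted so that no logical rule has a context parameter. Skeletons and realisations are defined as before. In particular, N-skeletons contain no structural rules.

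### 5.1 Three operations on bunches

For a set V of names, let Δ↾V be Δ with every name outside V replaced by ε. A similar restriction is used for algorithmic typing in [12].

**Lemma 10.** Partition the names into V₁ and V₂, and let Γᵢ use only names in Vᵢ. Then (Γ₁,Γ₂) ≤ Δ iff Γ₁ ≤ Δ↾V₁ and Γ₂ ≤ Δ↾V₂.

*Proof.* Suppose (Γ₁,Γ₂) ≤ Δ, and substitute ε for the names in V₂. By (F1) and (F2),

Γ₁ ≤ (Γ₁, Γ₂↾V₁) ≤ Δ↾V₁.

The other inequality is symmetric.

For the converse it suffices to show (Δ↾V₁, Δ↾V₂) ≤ Δ, by induction on Δ. Leaves are immediate. At a comma, rearrange the four factors. At a semicolon, use monotonicity to reach each component, and take the meet. ∎

**Lemma 11.** If no name occurs twice in Γ, then Γ ≤ Δ is decidable in time O(|Γ|·|Δ|).

*Proof.* First check that every name of Δ occurs in Γ. Let V_g be the set of names in Γ_g, and let R(g,d) mean Γ_g ≤ Δ_d↾V_g. We need R(root,root). Use the first of the following cases that applies.

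1. If g is a comma, R(g,d) holds iff R(g₁,d) and R(g₂,d) hold.
2. If d is τ, R(g,d) holds. If d is a semicolon, it holds iff R(g,d₁) and R(g,d₂) hold.
3. If g and d are leaves, R(g,d) holds iff Γ_g = Δ_d↾V_g.
4. Otherwise, R(g,d) holds iff one of the following does:
   - d is a comma, R(g,dⱼ) holds for one child dⱼ, and the other child contains no name of V_g;
   - g is a semicolon, R(gᵢ,d) holds for one child gᵢ, and Δ_d contains no name of the other child.

Case 1 is Lemma 10, and case 2 is (F1). Cases 3 and 4 follow from Lemma 5. In case 4, if the witnessing rewriting of [Γ_g] is empty, then d is a comma and one of its children receives ∅. This is the first alternative. A nonempty rewriting either begins by choosing a child of a semicolon, which is the second alternative, or deletes Γ_g = ε, in which case the first alternative holds. Both alternatives are sufficient by (F1) and (F2).

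The relation "Δ_d contains a name of V_g", and then R, can be tabulated bottom-up in constant time per pair. ∎

**Lemma 12.** There are partial operations mulₓ and addₓ such that, whenever x does not occur in Γ,

- (Γ,x) ≤ Δ iff mulₓ(Δ) is defined and Γ ≤ mulₓ(Δ);
- (Γ;x) ≤ Δ iff addₓ(Δ) is defined and Γ ≤ addₓ(Δ).

Both take linear time, remove x, preserve all other name occurrences, and do not increase size.

*Proof.* If x ≤ Δ↾{x}, let mulₓ(Δ) be Δ with x replaced by ε. Otherwise leave it undefined. Lemmas 10 and 11 give its properties.

If x does not occur in Δ, put addₓ(Δ) = Δ. This is correct by substituting τ for x. If x does occur, put

- addₓ(x) = τ;
- addₓ(Δ₁;Δ₂) = addₓ(Δ₁);addₓ(Δ₂);
- addₓ(Δ₁,Δ₂) = addₓ(Δⱼ) if the other component has no names, and undefined otherwise.

Only the last clause needs an argument. Suppose [Γ;x] ⇝* S₁+S₂ with Sᵢ ⊩ Δᵢ. The name x must survive, so S₁+S₂ is [Γ;x] or [x]. One Sᵢ is therefore empty, and its Δᵢ has no names. The other component Δⱼ satisfies (Γ;x) ≤ Δⱼ. The converse follows from (F2). ∎

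### 5.2 Principal bunches

Let ρ be the subtree of a skeleton at a node v. A bunch Γ over the names in scope at v *supports* ρ if ρ has a realisation with Γ in place of Γ₀. Such a bunch P is a *principal bunch* of ρ if the supporting bunches are exactly those Γ with Γ ≤ P.

Call a subtree of an LBI-skeleton *unshared* if it uses only Ax, right rules, →L and −∗L, and each name introduced by one of its left rules is principal exactly once.

**Lemma 13.** Let ρ have n nodes, and let it be a subtree of an N-skeleton or an unshared subtree of an LBI-skeleton. In time O(n²) one can either find a principal bunch of size O(n), or determine that no bunch supports ρ.

*Proof.* Compute P from the principal bunches Pᵢ of the children.

| Last rule | P |
|---|---|
| Ax, IR, ⊤R | z, ε, τ respectively |
| ∨R, ∧E | P₁ |
| ∧R, →E | P₁;P₂ |
| ∗R, −∗E, IE | P₁,P₂ |
| →R | addₓ(P₁) |
| −∗R | mulₓ(P₁) |
| ∗E | P₁, mulₓ(mul_y(P₂)) |
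| ⊥E | P₁,τ |
| ∨E | P₁; addₓ(P₂); add_y(P₃) |
| →L | K(P₁;z), where P₂ = K(x) |
| −∗L | K(P₁,z), where P₂ = K(x) |

Report failure if a child fails or an operation is undefined.

For the rules of N, each parameter occurs in exactly one premiss. By induction and Lemma 12, its admissible values are exactly those below the value used in the table, and there are none in case of failure. The conclusion is monotone in its parameters, so P is principal.

In an unshared subtree, induction shows that each name in scope occurs in P as often as it is principal in the subtree. So in the last two rows P₂ does have the form K(x), with x not in K.

For −∗L, the parameters K and P₁ show that P supports ρ. Any admissible parameters K′ and Γ′ satisfy Γ′ ≤ P₁ and K′(x) ≤ K(x). Substituting (Γ′,z) for the fresh name x gives

K′(Γ′,z) ≤ K(Γ′,z) ≤ P.

So P is principal. The case →L is the same with a semicolon.

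Each step adds O(1) nodes and takes O(n) time. ∎

**Proof of Theorem 3(1).** Compute P by Lemma 13, and test Γ₀ ≤ P by Lemma 11. ∎

### 5.3 Completeness

**Proof of Theorem 3(2).** Every elimination rule is derivable in LBI using the corresponding left rule and Cut. So N is sound.

Write Γ ▷ φ for derivability in N. If Γ ▷ φ and φ ▷ ψ, then →R gives τ ▷ φ→ψ, and →E gives Γ ▷ ψ. In particular, ▷ is a preorder on formulas.

The introduction and elimination rules make ∧ a meet, ∨ a join, ⊤ greatest and ⊥ least. They also give

φ∧ψ ▷ χ iff (φ;ψ) ▷ χ iff φ ▷ ψ→χ,

φ∗ψ ▷ χ iff (φ,ψ) ▷ χ iff φ ▷ ψ−∗χ.

The second line, with ∗R, −∗R, IR, IE and exchange, shows that ∗ is monotone, commutative and associative, with unit I. So formulas modulo interderivability form a BI-algebra.

Suppose LBI proves Γ ⊢ φ. Let γ be Γ read as a formula, with ∗, ∧, I, ⊤ for comma, semicolon, ε, τ. Soundness of LBI in this algebra gives γ ▷ φ. The right rules give Γ ▷ γ. Hence Γ ▷ φ. ∎

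For part 3, the succedent of the end-sequent is positive and its hypotheses are negative. Polarity is reversed to the left of either implication. The argument follows the usual pattern of semantic normalisation proofs; compare [10].

**Proof of Theorem 3(3).** Let Σ be the set of subformulas of the end-sequent, and let 𝔅 be the set of bunches of Σ-formulas. Now let ▷ mean derivability in N using only Σ-formulas. With Θ ranging over 𝔅 and χ over Σ, define

Γ ≼ Δ iff, for all Θ and χ, (Δ,Θ) ▷ χ implies (Γ,Θ) ▷ χ,

Z = {Γ : (Γ,Θ) ▷ χ for all Θ and χ}.

The preorder ≼ contains ≤ and is compatible with comma. The set Z is down-closed, and Γ ∈ Z implies (Γ,Θ) ∈ Z. Members of Z lie below every bunch.

It follows that the down-closed subsets of 𝔅 containing Z form a BI-algebra. Its lattice operations are ∩ and ∪, its bounds are Z and 𝔅, and

- I = ↓ε and X∗Y = ↓{(Γ,Δ) : Γ ∈ X, Δ ∈ Y};
- X−∗Y = {Γ : (Γ,Δ) ∈ Y for all Δ ∈ X};
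- X→Y = {Γ : every Δ ≼ Γ that is in X is in Y}.

For φ ∈ Σ, the set |φ| = {Γ : Γ ▷ φ} belongs to this algebra and contains φ. Interpret each atom p by |p|. We claim that

⟦φ⟧ ⊆ |φ| if φ occurs positively, and |φ| ⊆ ⟦φ⟧ if φ occurs negatively.

We prove both by simultaneous induction. Atoms and ⊤ are immediate.

- **⊥.** We have |⊥| = Z, by ⊥E and (Γ,Θ) ≤ (Γ,τ).
- **I.** IR gives ↓ε ⊆ |I|. If Γ ▷ I, then IE gives Γ ≼ ε.
- **∧.** Use |φ∧ψ| = |φ| ∩ |ψ|.
- **∨.** It occurs only positively. Use ∨R.
- **∗.** The positive case is ∗R. In the negative case, Γ ▷ φ∗ψ gives Γ ≼ (φ,ψ) by ∗E. By induction φ ∈ ⟦φ⟧ and ψ ∈ ⟦ψ⟧, so Γ ∈ ⟦φ∗ψ⟧.
- **−∗.** In the positive case φ ∈ ⟦φ⟧. So Γ ∈ ⟦φ−∗ψ⟧ gives (Γ,φ) ∈ ⟦ψ⟧ ⊆ |ψ|, and −∗R applies. In the negative case, let Γ ▷ φ−∗ψ and Δ ∈ ⟦φ⟧ ⊆ |φ|. Then −∗E gives (Γ,Δ) ∈ |ψ| ⊆ ⟦ψ⟧.
- **→.** In the positive case (Γ;φ) ≼ Γ and (Γ;φ) ∈ ⟦φ⟧. So Γ ∈ ⟦φ→ψ⟧ gives (Γ;φ) ▷ ψ, and →R applies. In the negative case, let Γ ▷ φ→ψ, Δ ≼ Γ and Δ ∈ ⟦φ⟧. Then Δ ▷ φ→ψ and Δ ▷ φ, so →E and contraction give Δ ∈ |ψ| ⊆ ⟦ψ⟧.

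Each hypothesis is negative and so belongs to its own interpretation. Induction on the bunch gives Γ₀ ∈ ⟦Γ₀⟧. By soundness of LBI, Γ₀ ∈ ⟦φ₀⟧ ⊆ |φ₀|. ∎

Part 3 makes no claim about sequents with negative disjunctions. For those, Theorem 1 applies to cut-free skeletons, which have the subformula property.

## 6. NP-completeness

**Proof of Theorem 2.** Membership in NP follows from Theorem 1.

For hardness we use positive one-in-three satisfiability, which is NP-complete [13]. The input is a list of three-element sets C₁,…,C_ℓ ⊆ {1,…,k}, with ℓ ≥ 1. The question is whether some set T meets every Cⱼ in exactly one element.

*The sequent.* Take atoms p, q, s, o. Put U = p→p and F = U−∗q. Implications associate to the right. Use the names

- r : s, and fᵢ : F for 1 ≤ i ≤ k;
- hⱼ : Aⱼ₁ −∗ ⋯ −∗ Aⱼₖ −∗ o for 1 ≤ j ≤ ℓ, where Aⱼᵢ is q if i ∈ Cⱼ and F otherwise;
- c : o → ⋯ → o → o, with ℓ arguments.

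Put H = h₁;…;h_ℓ. The end-sequent is Γ₀ ⊢ o, where

Γ₀ = c ; (H, r, f₁, …, fₖ).

*The skeleton.* Starting at the root, apply −∗L to f₁,…,fₖ in turn, introducing names uᵢ : q. Prove each left premiss U by →R and Ax. That two-node subtree has principal bunch τ, so every bunch supports it.

Let wⱼᵢ be uᵢ if i ∈ Cⱼ, and fᵢ otherwise. The rest of the skeleton applies c to its ℓ arguments, by a chain of →L rules ending in Ax. The j-th argument is proved by applying hⱼ to wⱼ₁,…,wⱼₖ. This is a chain of −∗L rules ending in Ax, whose left premisses are axioms.

This remaining subtree is unshared. By Lemma 13 its principal bunch is, up to ≡,

P = c ; Q₁ ; … ; Q_ℓ, where Qⱼ = (hⱼ, wⱼ₁, …, wⱼₖ).

So the skeleton is realisable iff there are contexts Kᵢ and bunches Δᵢ, not containing uᵢ,…,uₖ, such that

Γᵢ₋₁ ≤ Kᵢ(Δᵢ,fᵢ) and Γᵢ = Kᵢ(uᵢ) for 1 ≤ i ≤ k, and Γₖ ≤ P. (2)

*From (2) to T.* Interpret bunches as subsets of ℕ. Comma is elementwise addition, semicolon is intersection, ε is {0} and τ is ℕ. Then ≤ implies inclusion. Interpret r and c by {1}, and all fᵢ and hⱼ by {0}. Thus 1 ∈ ⟦Γ₀⟧.

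Suppose 1 ∈ ⟦Γᵢ₋₁⟧. Then 1 ∈ ⟦Kᵢ(Δᵢ,fᵢ)⟧. Since Kᵢ has exactly one hole, the function it defines on sets preserves arbitrary unions. So there is bᵢ ∈ ℕ with 1 ∈ ⟦Kᵢ⟧({bᵢ}). Interpret the fresh name uᵢ by {bᵢ}. Then 1 ∈ ⟦Γᵢ⟧.

At the end we have 1 ∈ ⟦P⟧. So for each j, the numbers bᵢ with i ∈ Cⱼ sum to 1. Take T = {i : bᵢ = 1}.

*From T to (2).* Write f[S] for the comma-product of the fᵢ with i ∈ S. We maintain

Γᵢ ≡ c ; (H, Θᵢ, Λᵢ),

starting from Θ₀ = (r, f[T]) and Λ₀ = f[{1,…,k}∖T]. Always take Δᵢ = τ.

If i ∉ T, use fᵢ ≤ fᵢ;(τ,fᵢ) inside Λᵢ₋₁, and place the hole at (τ,fᵢ). This replaces the factor fᵢ by (fᵢ;uᵢ) and leaves Θ unchanged.

If i ∈ T, then Θᵢ₋₁ ≤ Θ₀ ≤ ((τ,fᵢ), f[T∖{i}]). Hence

Θᵢ₋₁ ≤ Θᵢ₋₁ ; ((τ,fᵢ), f[T∖{i}]).

Placing the hole at (τ,fᵢ) gives Θᵢ = Θᵢ₋₁ ; (uᵢ, f[T∖{i}]) and leaves Λ unchanged.

Finally, fix j and let Cⱼ ∩ T = {i}. Weaken H to hⱼ and Θₖ to (uᵢ, f[T∖{i}]). Weaken each factor (fₜ;uₜ) of Λₖ to wⱼₜ. This shows Γₖ ≤ Qⱼ. Also Γₖ ≤ c, so Γₖ ≤ P.

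The construction takes polynomial time. ∎

## 7. The skeleton cannot be bounded

An *and-branching two-counter machine* has finitely many states, a final state q_f, and finitely many instructions. Let e₁ and e₂ be the unit vectors of ℕ². The *accepted* configurations form the least set of pairs (q,v), with v ∈ ℕ², that contains (q_f,0) and satisfies the closure condition of each instruction.

| Instruction | Closure condition, for all v | Formula J |
|---|---|---|
| increment | if (q′, v+eᵢ) is accepted, so is (q,v) | (aᵢ −∗ q′) → q |
| decrement | if (q′,v) is accepted, so is (q, v+eᵢ) | q′ → (aᵢ −∗ q) |
| fork | if (q′,v) and (q″,v) are accepted, so is (q,v) | q′ → (q″ → q) |

Lincoln, Mitchell, Scedrov and Shankar [14] proved it undecidable whether a given machine accepts a given configuration. These machines are also used for BI in the appendix of [8]. The use of ⊤−∗(·) as a necessity operator is due to Galmiche and Larchey-Wendling [15].

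**Proof of Theorem 4.** Treat the states, a₁, a₂ and p as distinct atoms, and put U = p→p. Let J₁,…,Jₜ be the formulas of the instructions. Define

Θ = q_f ; (U−∗J₁) ; … ; (U−∗Jₜ).

Let a[v] be the comma-product of v₁ copies of a₁ and v₂ copies of a₂, and let Γ(v) = (Θ, a[v]). We show that Γ(v) ⊢ q is provable iff (q,v) is accepted. This sequent uses only → and −∗.

Suppose the sequent is provable. The subsets of ℕ² form a BI-algebra, with the Boolean operations and with elementwise addition as ∗. Interpret aᵢ by {eᵢ}, and each state q by {v : (q,v) is accepted}. The closure conditions say precisely that every J denotes all of ℕ². Hence so does every U−∗J, and 0 ∈ ⟦Θ⟧. By soundness, v ∈ ⟦Γ(v)⟧ ⊆ ⟦q⟧.

For the converse we use the rules of N, which are derivable in LBI. Every bunch proves U, and Θ proves each U−∗J. So −∗E gives Γ(v) ⊢ J for every v and every instruction formula J. Moreover, by →E and contraction, the formulas provable from Γ(v) are closed under modus ponens for →. Now use induction on acceptance.

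- Γ(0) ⊢ q_f holds by weakening.
- For an increment, Γ(v+eᵢ) ⊢ q′ gives Γ(v) ⊢ aᵢ−∗q′ by −∗R. Modus ponens gives Γ(v) ⊢ q.
- For a decrement, Γ(v) ⊢ q′ gives Γ(v) ⊢ aᵢ−∗q by modus ponens. Then −∗E gives Γ(v+eᵢ) ⊢ q.
- For a fork, apply modus ponens twice. ∎

Consequently, no algorithm assigns to each implicational sequent a finite Boolean system that is solvable iff the sequent is provable. By Theorem 1, there is also no computable bound on the size of its smallest realisable cut-free skeleton. Once the logical inferences are chosen, however, all remaining choices in a BI proof form a single Boolean problem of polynomial size.
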